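# Weighted metrics and the final topology on the Ran space of an arbitrary metric space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Douteau and Labeye proved that their weighted metrics generate the final topology on the Ran space of a locally compact metric space $M$. They expected local compactness to be unnecessary. We show that it is necessary, and that it can be removed by letting the weight depend on the configuration. For every metric space, the resulting metrics generate the final topology and its finest compatible uniformity, which is complete. We also show that the final topology is generated by some family of metrics increasing with the original weights if and only if $M$ is locally σ-compact.

## 1. Introduction

Let $(M,d)$ be a nonempty metric space and $\mathbb N=\{1,2,\dots\}$. Write $T=\operatorname{Ran}(M)$ for the set of nonempty finite subsets of $M$, and $T_n=\operatorname{Ran}_{\le n}(M)$ for those with at most $n$ points. Let $h$ be the Hausdorff metric.

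A set is closed in the *final topology* $\tau_{\rm fin}$ if and only if its trace on every $(T_n,h)$ is closed. Each $T_n$ is $h$-closed in $T$, and is $h$-complete when $M$ is complete. These facts are in [DL, §1].

A *relation* from $X$ to $Y$ is a set $R\subset X\times Y$ projecting onto both factors. Its length is $\ell(R)=\sum_{(x,y)\in R}d(x,y)$. A *chain* is a finite sequence of configurations with a relation from each to the next. A *weight* is a nondecreasing function $\omega:\mathbb N\to[1,\infty)$. The distance $d^\omega(X,Y)$ is the infimum of $\sum_i\omega(|R_i|)\ell(R_i)$ over chains from $X$ to $Y$.

In [DL] one also requires $\omega(1)=1$. This changes $d^\omega$ only by a bounded factor, so we drop it.

### Previously known results

The main results of [DL] on the final topology are the following.

* **[DL, Theorem 1].** If $M$ is locally compact, the balls of the metrics $d^\omega$ form a base of $\tau_{\rm fin}$. Thus $(T,\tau_{\rm fin})$ is the limit of the spaces $(T,d^\omega)$.
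* **[DL, Theorem 2].** If $M$ is locally compact and complete, the uniformity defined by the $d^\omega$ is complete.

The authors write that they know no counterexample to Theorem 1 without local compactness, and that they expect a proof without this hypothesis. I know of no later work on the question.

Several related results concern direct limits and free objects.

* Banakh and Repovš [BR] describe the uniform direct limit of a tower of uniform spaces by chain pseudometrics, built from arbitrary uniform pseudometrics on its terms. They show that it has the direct limit topology when the terms are locally compact.
* Cepek and Lejay [CL] show, using $\mathbb Q\sqcup S^1$, that the final topology on finite subsets need not turn disjoint unions into products.
* For metrizable $M$, the free topological semilattice on $M$ is a $k$-space exactly when $M$ is locally compact [B1].
* For metrizable $M$, the free locally convex space on $M$ has a local base monotonically indexed by $\mathbb N^{\mathbb N}$ exactly when $M$ is σ-compact [BL].

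### New results

A *variable weight* is a sequence $w=(w_1\le w_2\le\cdots)$ of functions $T\to[1,\infty)$, each locally bounded for $h$. The *cost* of a relation $R$ from $X$ to $Y$ is
$$\max\{w_{|R|}(X),\,w_{|R|}(Y)\}\;\ell(R).$$
Let $d^w(X,Y)$ be the infimum of the total costs of chains from $X$ to $Y$, and write $B^w(X,r)$ for its open balls. The constant choice $w_n=\omega(n)$ gives $d^\omega$.

**Theorem A.** *Let $M$ be any metric space. The balls of the metrics $d^w$ form a base of $\tau_{\rm fin}$, so $(T,\tau_{\rm fin})$ is the limit of the spaces $(T,d^w)$. These metrics define the finest uniformity compatible with $\tau_{\rm fin}$. This uniformity is complete, whether or not $M$ is.*

Dependence on the whole configuration cannot be avoided. Say that $w$ has *finite order* if
$$w_n(Y)=\max\{u_n(y_1,\dots,y_r):y_1,\dots,y_r\in Y\}$$
for some $r\in\mathbb N$ and some locally bounded functions $u_1\le u_2\le\cdots$ from $M^r$ to $[1,\infty)$. Constant weights have finite order.

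**Theorem B.** *Let $X\in T$.*

*(a) If $X$ has a compact neighbourhood in $M$, the $d^\omega$-balls about $X$ form a neighbourhood base at $X$ for $\tau_{\rm fin}$.*

*(b) Otherwise there is a countable $\tau_{\rm fin}$-closed set $F\not\ni X$ with $d^w(X,F)=0$ for every $w$ of finite order. The same $F$ works for every metric inducing the topology of $M$.*

*In particular, the conclusion of [DL, Theorem 1] holds if and only if $M$ is locally compact.*

Part (a) is the pointwise form of [DL, Theorem 1]. Part (b) refutes the expectation stated there.

Here is a quick counterexample for constant weights. Take orthonormal vectors $v_0,v_1,\dots$ in $M=\ell^2$ and put
$$Y_{n,m}=\{v_m/n\}\cup\{kv_0/m:0\le k\le n\}.$$
For fixed $n$ these sets have $n+2$ points and are $1/n$-separated for $h$. So $\{Y_{n,m}:n,m\in\mathbb N\}$ is $\tau_{\rm fin}$-closed. Yet $d^\omega(\{0\},Y_{n,m})\le\omega(2)/n+\omega(n+2)n^2/m$, which has infimum $0$.

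One can still keep the index set of [DL] and change the metrics. A *filtration* $\mathcal K=(K_j)$ is an increasing sequence of nonempty closed sets with union $M$. For a weight $\omega$, put
$$\omega^{\mathcal K}_n(Y)=\min\{\omega(j):\ j\ge n,\ \ d(y,K_j)<1/\omega(j)\text{ for all }y\in Y\}.\tag{1}$$
If $Y\subset K_j$ and $j\ge n$, then $\omega_n^{\mathcal K}\le\omega(j)$ near $Y$. So $\omega^{\mathcal K}$ is a variable weight. Write $d^{\omega,\mathcal K}$ for its metric. The trivial filtration $K_j=M$ gives $d^\omega$.

**Theorem C.** *Order the weights pointwise. The following are equivalent.*

*(i) Every point of $M$ has a σ-compact neighbourhood.*

*(ii) For some filtration $\mathcal K$, the metrics $d^{\omega,\mathcal K}$ generate $\tau_{\rm fin}$ and define a complete uniformity.*

*(iii) Some family of pseudometrics $\rho^\omega$, increasing with $\omega$, generates $\tau_{\rm fin}$.*

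*(iv) Every singleton $\{x\}$ has a $\tau_{\rm fin}$-neighbourhood base $(U_\omega)$ decreasing with $\omega$.*

Thus both theorems of [DL] extend to spaces such as $\mathbb Q$, with the same index set and the metrics $d^{\omega,\mathcal K}$. No monotone family of metrics on that index set works for the irrationals or for an infinite-dimensional Banach space.

**Theorem D.** *The uniformity defined by the $d^{\omega,\mathcal K}$ is complete if and only if every $K_j$ is complete. In particular, the uniformity of [DL] is complete if and only if $M$ is complete.*

Section 8 describes the topology generated by the original $d^\omega$ for arbitrary $M$. Besides textbook topology and the facts above, the proofs use one external result, a theorem of Christensen stated in §7.

## 2. Basic estimates

Every relation $R$ from $X$ to $Y$ satisfies $|R|\ge\max(|X|,|Y|)$ and $\ell(R)\ge h(X,Y)$.

**Lemma 1.** *Let $w,w'$ be variable weights.*

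*(a) $d^w$ is a metric and $d^w\ge h$.*

*(b) For $X,Y\in T_n$,*
$$d^w(X,Y)\le 2n\max\{w_{2n}(X),w_{2n}(Y)\}\,h(X,Y).$$
*Hence $d^w$ and $h$ induce the same topology on $T_n$, and $d^w$-balls are $\tau_{\rm fin}$-open.*

*(c) If $w_n\le Cw'_n$ on $T_n\cap B_h(X,\eta)$ for all $n$, then $B^{w'}(X,r)\subset B^w(X,Cr)$ for $r\le\eta$.*

*Proof.* (a) Chains can be reversed and concatenated. Each relation costs at least the Hausdorff distance between its ends.

(b) Pair every point of $X$ with a nearest point of $Y$, and every point of $Y$ with a nearest point of $X$. This relation has at most $2n$ pairs, each at distance at most $h(X,Y)$. The topological assertions follow from (a) and the local boundedness of $w_{2n}$.

(c) By (a), a chain from $X$ of $w'$-cost less than $r$ stays in $B_h(X,\eta)$. Its $w$-cost is therefore less than $Cr$. ∎

For $\lambda\ge1$ we also have
$$\chi(j)\ge\lambda\omega(j)\ \text{ for all }j\ge n\quad\Longrightarrow\quad\chi^{\mathcal K}_k\ge\lambda\,\omega^{\mathcal K}_k\ \text{ for all }k\ge n.\tag{2}$$
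Indeed, an index $j\ge n$ allowed in (1) for $\chi$ is also allowed for $\omega$.

## 3. Variable weights generate the final topology

**Proposition 2.** *Let $\rho$ be a $\tau_{\rm fin}$-continuous pseudometric on $T$, and let $\varepsilon>0$. There is a variable weight $w$ such that $d^w(X,Y)<1/2$ implies $\rho(X,Y)\le2\varepsilon$.*

*Proof.* For $Y\in T$, let $r_n(Y)$ be the largest $r\in(0,1]$ such that $B_h(Y,r)\cap T_n$ has $\rho$-diameter at most $2^{-n}\varepsilon$. The empty set has diameter $0$. Such radii exist by continuity of $\rho$ if $Y\in T_n$, and because $T_n$ is closed if $Y\notin T_n$. There is a largest one because the balls are open.

The inclusion $B_h(Z,r-h(Y,Z))\subset B_h(Y,r)$ shows that $r_n$ is 1-Lipschitz for $h$. So is $\delta_n=\min(r_1,\dots,r_n)$. Put $w_n=1/\delta_n$. This is a variable weight.

*Claim.* Suppose that a chain of cost less than $1/2$ joins $P,Q\in T_n$, and that all its relations have at least $n$ elements. Then $\rho(P,Q)\le2^{-n}\varepsilon$.

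Let $L$ be the sum of the lengths of these relations. Every configuration $Z$ of the chain has $h(P,Z)\le L$. So for $m\ge n$,
$$\delta_m(Z)\le\delta_n(Z)\le\delta_n(P)+L.$$
The cost is therefore at least $L/(\delta_n(P)+L)$. As it is less than $1/2$, we get $L<\delta_n(P)\le r_n(P)$. Thus $P$ and $Q$ lie in $B_h(P,r_n(P))\cap T_n$, which proves the claim.

Now take any chain $Y_0,\dots,Y_k$ of cost less than $1/2$, with $R_i$ going from $Y_{i-1}$ to $Y_i$. We cut it at successive minima of the cardinality, adapting the chain reduction in [BR].

Choose $t$ with $|Y_t|$ minimal and put $i_0=t$. As long as $i_{j-1}<k$, let
$$m_j=\min\{|Y_i|:i_{j-1}<i\le k\},$$
and let $i_j$ be the last index in this range attaining the minimum. The process ends at $k$, and $|Y_t|\le m_1<m_2<\cdots$.

The piece from $Y_{i_{j-1}}$ to $Y_{i_j}$ has both ends in $T_{m_j}$, and its relations satisfy $|R_i|\ge|Y_i|\ge m_j$. By the claim,
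$$\rho(Y_t,Y_k)\le\sum_j2^{-m_j}\varepsilon\le\varepsilon.$$
The reversed chain gives $\rho(Y_t,Y_0)\le\varepsilon$. ∎

**Proof of Theorem A, except completeness.** The balls are open by Lemma 1. Let $U$ be a $\tau_{\rm fin}$-open set containing $X$. Define $f$ on the closed set $A=\{X\}\cup(T\setminus U)$ by $f(X)=0$ and $f=1$ elsewhere.

Put $T_0=\emptyset$. For $n=1,2,\dots$, use Tietze's theorem to extend $f$ continuously from $(A\cap T_n)\cup T_{n-1}$ to $T_n$. The resulting function on $T$ is $\tau_{\rm fin}$-continuous. Proposition 2, with $\rho(Y,Z)=|f(Y)-f(Z)|$ and $\varepsilon=1/4$, gives $w$ with $B^w(X,1/2)\subset U$. So the balls form a base.

The finest compatible uniformity is the one generated by all continuous pseudometrics. By Proposition 2, the $d^w$ already generate it. ∎

## 4. Completeness

We finish Theorem A and prove Theorem D. Let $\mathcal W$ be either the family of all variable weights, or the family of all $\omega^{\mathcal K}$ for a fixed filtration with complete terms. In both cases:

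> (∗) Given $w^{(n)}\in\mathcal W$ and $\lambda_n\ge1$ for $n\in\mathbb N$, there is $w\in\mathcal W$ with $w_k\ge\lambda_nw_k^{(n)}$ whenever $k\ge n$.

In the first case take $w_k=\max_{n\le k}\lambda_nw^{(n)}_k$. In the second, apply the same formula to the underlying weights and use (2).

Let $(Y_\iota)$ be a net that is Cauchy for every $d^w$ with $w\in\mathcal W$.

**Step 1. There is $n$ such that $d^w(Y_\iota,T_n)\to0$ for all $w\in\mathcal W$.**

This is the diagonal argument familiar from strict inductive limits of locally convex spaces. The limits $c_n(w)=\lim_\iota d^w(Y_\iota,T_n)$ exist because the net is Cauchy. Suppose that for each $n$ there is $w^{(n)}$ with $c_n(w^{(n)})>0$. Choose $\lambda_n\ge1$ with $\lambda_nc_n(w^{(n)})\ge1$, and take $w$ from (∗).

To compute a distance to $T_n$, one may stop each chain when it first enters $T_n$. All its relations then have more than $n$ elements. Hence $d^w(Y,T_n)\ge\lambda_nd^{w^{(n)}}(Y,T_n)$, and so $c_n(w)\ge1$ for every $n$.

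But there is $\iota_0$ with $d^w(Y_\iota,Y_{\iota_0})<1/2$ for all $\iota\ge\iota_0$. For $n=|Y_{\iota_0}|$ this gives $c_n(w)\le1/2$, a contradiction.

**Step 2. The net has an $h$-limit in $T_n$.**

Let $\widehat M$ be the completion of $M$. The net is $h$-Cauchy, and its distance to the complete space $\operatorname{Ran}_{\le n}(\widehat M)$ tends to $0$. So it has an $h$-limit $Z$ in that space.

Suppose that $z\in Z\setminus M$, and put $\varphi(Y)=d(z,Y)$. This function is positive and 1-Lipschitz on $(T,h)$, and $\varphi(Y_\iota)\to0$.

Some $w\in\mathcal W$ satisfies $w_1\ge1/\varphi$. In the first case take $w_k=\max(1,1/\varphi)$. In the second, $d(z,K_j)>0$ because $K_j$ is complete, so we can choose $\omega$ with $\omega(j)\ge2/d(z,K_j)$. Then $d(y,K_j)<1/\omega(j)$ implies $d(z,y)>1/\omega(j)$, and (1) gives $\omega_1^{\mathcal K}\ge1/\varphi$.

For a relation $R$ from $X$ to $Y$,
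$$|\log\varphi(X)-\log\varphi(Y)|\le\frac{h(X,Y)}{\min(\varphi(X),\varphi(Y))},$$
and the right side is at most the $w$-cost of $R$. So $\log\varphi$ is 1-Lipschitz for $d^w$. It cannot tend to $-\infty$ along a Cauchy net. Hence $Z\subset M$.

**Step 3. The net converges to $Z$.**

Fix $w\in\mathcal W$. Choose $Z_\iota\in T_n$ with $d^w(Y_\iota,Z_\iota)\le2d^w(Y_\iota,T_n)$, which is possible since $T_n$ is closed. By Steps 1 and 2, $Z_\iota\to Z$ for $h$, hence for $d^w$ by Lemma 1(b). Thus $d^w(Y_\iota,Z)\to0$. This proves completeness in both cases.

**The converse in Theorem D.** For $y,y'\in K_j$ we have $d^{\omega,\mathcal K}(\{y\},\{y'\})\le\omega(j)d(y,y')$. A Cauchy sequence in $K_j$ thus gives a Cauchy sequence of singletons. If the uniformity is complete, this sequence converges, in particular for $h$. Its limit is a singleton in $K_j$, because $T_1$ and $K_j$ are closed. ∎

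## 5. When ordinary weights suffice

Neighbourhoods of compact sets with radii $1/\omega(j)$, as in (1), are a standard way to construct bases indexed by sequences; compare [LPT].

**Lemma 3.** *Let $\mathcal K$ be a filtration. Suppose $X\in T$ has a neighbourhood $V$ in $M$ such that every $V\cap K_j$ is compact. Then the $d^{\omega,\mathcal K}$-balls about $X$ form a neighbourhood base at $X$ for $\tau_{\rm fin}$.*

*Proof.* Choose $\eta>0$ such that $V$ contains the $2\eta$-neighbourhood of $X$. Let $w$ be a variable weight.

The set $L_j=\operatorname{Ran}_{\le j}(V\cap K_j)$ is compact, possibly empty, as a continuous image of $(V\cap K_j)^j$. So there is $C_j\ge1$ with $w_j\le C_j$ on the Hausdorff $1/C_j$-neighbourhood of $L_j$. Put
$$\omega(j)=\max(1/\eta,C_1,\dots,C_j).$$

Let $Y\in T_n\cap B_h(X,\eta)$, and let $j\ge n$ attain the minimum in (1). Move each point of $Y$ by less than $1/\omega(j)\le\eta$ to a point of $K_j$. The new points lie in $V$, so they form a configuration $Z\in L_j$ with $h(Y,Z)<1/C_j$. Hence
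$$w_n(Y)\le w_j(Y)\le C_j\le\omega(j)=\omega_n^{\mathcal K}(Y).$$
By Lemma 1(c), every $d^w$-ball about $X$ contains a $d^{\omega,\mathcal K}$-ball about $X$. Now apply Theorem A. ∎

Taking $K_j=M$ proves **Theorem B(a)**.

**Proof of Theorem C, (i)⇒(ii).** By paracompactness, $M$ has a locally finite cover by closed σ-compact sets $V_i$. Write each $V_i$ as an increasing union of compact sets $V_{i,j}$, and put $H_j=\bigcup_iV_{i,j}$. The sets $H_j$ are closed, increase and cover $M$.

Let $r(y)$ be the supremum of the radii $r\le1$ such that the closed ball $\overline B(y,r)$ meets every $H_j$ in a compact set. The function $r$ is 1-Lipschitz, and it is positive by local finiteness. Put
$$K_j=\{y\in H_j:r(y)\ge1/j\}.$$
These closed sets increase and cover $M$. A Cauchy sequence in $K_j$ eventually lies in the compact set $\overline B(y,1/(2j))\cap K_j$ for some $y\in K_j$. So $K_j$ is complete.

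Discarding any empty initial terms gives a filtration. It satisfies the hypothesis of Lemma 3 at every $X$, with $V$ a finite union of small closed balls. Lemma 3 and Theorem D give (ii). ∎

The implication **(ii)⇒(iii)** follows from (2). For **(iii)⇒(iv)**, take $U_\omega=\{Y:\rho^\omega(\{x\},Y)<1/\omega(1)\}$.

**Remark.** The diagram in [DL] is indexed by weights under *eventual* domination. The spaces $(T,d^{\omega,\mathcal K})$ form a diagram over that preorder too. Suppose $\omega(j)\le\chi(j)$ for $j\ge N$. Then $\omega_n^{\mathcal K}\le\chi_n^{\mathcal K}$ for $n\ge N$, and the finitely many remaining $\omega^{\mathcal K}_n$ are locally bounded. By Lemma 1(c), the identity $(T,d^{\chi,\mathcal K})\to(T,d^{\omega,\mathcal K})$ is continuous.

## 6. Local compactness is necessary

We prove Theorem B(b). Let $p=|X|$, and choose $x\in X$ with no compact neighbourhood.

**The closed set.** No closed ball about $x$ is compact. So each contains a countably infinite set, disjoint from $X$, with no accumulation point in $M$. Such a set has positive distance from $x$. We can therefore choose pairwise disjoint sets of this kind,
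$$D_i=\{a(i,j):j\in\mathbb N\}\subset\overline B(x,1/i)\setminus X,$$
each enumerated without repetition.

For positive integers $n=m_0<m_1<\dots<m_n$, put
$$a_k=a(m_{k-1},m_k),\qquad Y_0=X,\qquad Y_k=X\cup\{a_1,\dots,a_k\}\quad(1\le k\le n).$$
Let $F_n$ be the set of all configurations $Y_n$ obtained in this way, and let $F=\bigcup_nF_n$. Every member of $F_n$ has $p+n$ points. The set $F$ is countable and does not contain $X$.

A compact set $C\subset M$ contains only finitely many members of $F_n$. Indeed, each $C\cap D_i$ is finite. So $a_1\in C$ leaves finitely many values of $m_1$, then $a_2\in C$ leaves finitely many values of $m_2$, and so on.

The union of an $h$-convergent sequence of configurations and its limit is compact. A convergent sequence in $F_n$ therefore takes finitely many values, and $F_n$ is $h$-closed. Each truncation meets only finitely many $F_n$, so $F$ is $\tau_{\rm fin}$-closed.

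**Short chains into $F$.** From now on $d$ may be any metric inducing the topology of $M$. Let $w$ have finite order, with functions $u_n$ on $M^r$. Put
$$P_i=\bigcup_{l\ge i}D_l,\qquad s_i=\sup_{a\in P_i}d(x,a).$$
The sequence $s_i$ is nonincreasing and tends to $0$. If $S\ni x$ is finite, each $u_N$ is bounded on a neighbourhood of $S^r$. Hence
$$\Theta_N(S,i):=s_i\cdot\sup_{(S\cup P_i)^r}u_N\longrightarrow0\qquad(i\to\infty).$$

Fix $\varepsilon>0$. First choose $n=m_0>r+1$ with
$$\Theta_{p+r+1}(X,n)<\varepsilon/(r+1).\tag{3}$$
For $t=1,\dots,n$, the integers $m_0,\dots,m_{t-1}$ determine $Y_{t-1}$. Choose $m_t>m_{t-1}$ with
$$\Theta_{p+n}(Y_{t-1},m_t)<\varepsilon/n.\tag{4}$$

Join $Y_{k-1}$ to $Y_k$ by the relation
$$R_k=\{(y,y):y\in Y_{k-1}\}\cup\{(x,a_k)\}.$$
It has $p+k$ elements and length at most $s_{m_{k-1}}$. Its cost is at most $s_{m_{k-1}}u_{p+k}(\mathbf y)$ for some $\mathbf y\in Y_k^r$. There are two cases.

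* If $k\le r+1$, the cost is less than $\varepsilon/(r+1)$ by (3), since $Y_k\subset X\cup P_n$.
* If $k>r+1$, some $a_t$ with $1\le t\le k-1$ is not among the $r$ entries of $\mathbf y$. Every $a_l$ with $l>t$ lies in $P_{m_t}$, so $\mathbf y\in(Y_{t-1}\cup P_{m_t})^r$. Also $s_{m_{k-1}}\le s_{m_t}$. By (4), the cost is less than $\varepsilon/n$.

Thus $d^w(X,Y_n)<2\varepsilon$, with $Y_n\in F$. ∎

## 7. Local σ-compactness is necessary

We use the following theorem.

**Christensen's theorem** [C, Theorem 3.3]. *Let $P$ be separable and metrizable. Suppose there are compact sets $C_\gamma\subset P$, increasing with $\gamma\in\mathbb N^{\mathbb N}$, such that every compact subset of $P$ lies in some $C_\gamma$. Then $P$ is completely metrizable.*

We also use an observation that is standard in this subject [B2]:

> (†) If $\beta_k\in\mathbb N^{\mathbb N}$ extends the initial segment $\alpha|k$ for every $k$, then $\sup_k\beta_k$ is finite in each coordinate.

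The next lemma belongs to a known circle of results; see [AC, BL]. We include a proof.

**Lemma 4.** *Let $A$ be a metric space, and let $f_\gamma:A\to\mathbb N$ be arbitrary functions increasing with $\gamma\in\mathbb N^{\mathbb N}$. If every continuous $g:A\to\mathbb R$ satisfies $g\le f_\gamma$ for some $\gamma$, then $A$ is σ-compact.*

*Proof.* We first show that $A$ is separable. Let $D\subset A$ be infinite, closed and discrete. For $s\in\mathbb N^k$, put
$$E_s=\{a\in D:f_\gamma(a)\le k\text{ for all }\gamma\text{ extending }s\}.$$
For every $\alpha$ we have $D=\bigcup_kE_{\alpha|k}$. Otherwise there would be $a\in D$ and $\beta_k$ extending $\alpha|k$ with $f_{\beta_k}(a)>k$ for all $k$, contradicting (†) and monotonicity.

There are countably many sets $E_s$. Choose distinct points $a_1,a_2,\dots$ of $D$ so that every infinite $E_s$ contains infinitely many of them. By Tietze's theorem there is a continuous $g$ with $g(a_i)=i$. Take $\alpha$ with $g\le f_\alpha$. Then $g\le k$ on $E_{\alpha|k}$, so this set is finite. Hence $D$ is countable. Applying this to maximal $1/n$-separated sets shows that $A$ is separable.

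Now embed $A$ topologically in the Hilbert cube $(Q,q)$, and put
$$C_\gamma=\{z\in Q:q(z,a)\ge1/f_\gamma(a)\text{ for all }a\in A\}.$$
These sets are compact, lie in $Q\setminus A$, and increase with $\gamma$. If $C\subset Q\setminus A$ is nonempty and compact, then $1/q(\cdot,C)$ is continuous on $A$. It is therefore at most some $f_\gamma$, which gives $C\subset C_\gamma$.

By Christensen's theorem $Q\setminus A$ is completely metrizable, hence a $G_\delta$ in $Q$. So $A$ is σ-compact. ∎

**Proof of Theorem C, (iv)⇒(i).** Suppose that $x$ has no σ-compact neighbourhood, and that $(U_\omega)$ is a decreasing neighbourhood base at $\{x\}$. For $\alpha\in\mathbb N^{\mathbb N}$, let $O_\alpha$ be the interior of $U_\omega$, where $\omega(n)=\max_{i\le n}\alpha(i)$. Then $(O_\alpha)$ is a decreasing base of open neighbourhoods of $\{x\}$. We construct a closed set that misses $\{x\}$ and meets every $O_\alpha$.

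Put $A_k=\overline B(x,1/k)$. Call $s\in\mathbb N^k$ *good* if $\{x,a\}\in O_\beta$ for all $a\in A_k$ and all $\beta$ extending $s$.

Every $\alpha$ has a good initial segment. Otherwise there are $a_k\in A_k$ and $\beta_k$ extending $\alpha|k$ with $\{x,a_k\}\notin O_{\beta_k}$. Put $\beta=\sup_k\beta_k$, using (†). The sequence $\{x,a_k\}$ then avoids $O_\beta$, although it converges to $\{x\}$ in $T_2$. This is impossible.

Enumerate the good finite sequences as $s_1,s_2,\dots$. Since $x$ is not isolated, there are distinct points $b_m\ne x$ converging to $x$. Put
$$Z_n(a,m)=\{x,a,b_{m+1},\dots,b_{m+n}\}\in T_{n+2}\setminus T_n.$$
As $m\to\infty$, this converges to $\{x,a\}$ in $T_{n+2}$.

Fix $n$, and let $k$ be the length of $s_n$. Write $s_n\gamma$ for concatenation. For $a\in A_k$ and $\gamma\in\mathbb N^{\mathbb N}$, define
$$f_{n,\gamma}(a)=\min\{m\in\mathbb N:Z_n(a,m)\in O_{s_n\gamma}\}.$$
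This is finite because $s_n$ is good and $O_{s_n\gamma}$ is open. It increases with $\gamma$. As $A_k$ is not σ-compact, Lemma 4 gives a continuous $g_n:A_k\to\mathbb R$ that is dominated by no $f_{n,\gamma}$. Put
$$G_n=\{Z_n(a,m):a\in A_k,\ m\in\mathbb N,\ m\le g_n(a)\}.$$

The set $G_n$ is $h$-closed. To see this, suppose $Z_n(a_i,m_i)\to Z\in T$, with $a_i\in A_k$ and $m_i\le g_n(a_i)$. Since $Z$ is finite and $d(a_i,Z)\to0$, a subsequence of $(a_i)$ converges to some $a\in A_k$. By continuity of $g_n$, along a further subsequence $m_i$ equals a constant $m\le g_n(a)$. Then $Z=Z_n(a,m)\in G_n$.

Each truncation meets only finitely many $G_n$. So $G=\bigcup_nG_n$ is $\tau_{\rm fin}$-closed, and $\{x\}\notin G$.

Finally, any $\alpha$ can be written as $s_n\gamma$. Choose $a$ with $m:=f_{n,\gamma}(a)<g_n(a)$. Then $Z_n(a,m)\in O_\alpha\cap G$. So no $O_\alpha$ lies in the open neighbourhood $T\setminus G$ of $\{x\}$, a contradiction. ∎

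## 8. The original metrics on an arbitrary space

Let $\tau_{\lim}$ be the topology generated by the original metrics $d^\omega$. Put $e_k(Y)=h(Y,T_k)$. This is the infimum of the radii for which $k$ balls of $M$ cover $Y$.

**Proposition 5.** *Let $M$ be any metric space.*

*(a) If $|X|=p$, a neighbourhood base at $X$ for $\tau_{\lim}$ is given by the sets*
$$N(X,(\varepsilon_k))=\{Y:\ h(X,Y)<\varepsilon_p,\ \ e_k(Y)<\varepsilon_k\text{ for all }k>p\},$$
*where $(\varepsilon_k)_{k\ge p}$ ranges over positive sequences.*

*(b) A map from a compactly generated space to $T$ is $\tau_{\rm fin}$-continuous if and only if it is continuous for every $d^\omega$.*

*Proof.* Let $X\in T_k$. Following a chain from $Y$ to $X$ until it first enters $T_k$ gives
$$d^\omega(X,Y)\ge\omega(k)e_k(Y).\tag{5}$$

(a) Choose $\omega$ with $\omega(k)\ge1/\varepsilon_k$ for $k>p$. By (5) and Lemma 1(a), the $d^\omega$-ball about $X$ of radius $\min(1,\varepsilon_p)$ lies in $N(X,(\varepsilon_k))$.

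Conversely, fix $\omega$ and $Y$. Put $Z_p=X$. For $k>p$, choose $Z_k\in T_k$ with $h(Y,Z_k)\le2e_k(Y)$, so that $Z_k=Y$ for large $k$. Then $h(Z_p,Z_{p+1})\le3h(X,Y)$, and $h(Z_k,Z_{k+1})\le4e_k(Y)$ for $k>p$. With $c_k=2k\,\omega(2k)$, Lemma 1(b) gives
$$d^\omega(X,Y)\le3c_{p+1}h(X,Y)+4\sum_{k>p}c_{k+1}e_k(Y).$$
So every $d^\omega$-ball about $X$ contains some $N(X,(\varepsilon_k))$.

(b) Since $\tau_{\rm fin}$ refines $\tau_{\lim}$, one direction is clear. For the other it suffices to treat a compact domain. The image is then bounded for every $d^\omega$.

Suppose the image contains configurations $Y_i$ with $|Y_i|=k_i+1$ and $1\le k_1<k_2<\cdots$. As in the treatment of sequences in [DL, §5], choose $\omega$ with $\omega(k_i)\ge i/e_{k_i}(Y_i)$. For any $x\in M$, (5) gives $d^\omega(\{x\},Y_i)\ge i$, a contradiction. So the image lies in some $T_n$, where the two topologies agree. ∎

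For locally compact $M$, part (a) describes $\tau_{\rm fin}$ without chains. By part (b), the limit statement of [DL] holds for every metric space if the limit is taken among compactly generated spaces. By Theorem B, among all topological spaces it holds exactly when $M$ is locally compact.
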